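# The diffusion limit of the one-species Vlasov–Maxwell–Boltzmann system: large data and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible limit of the hard-sphere one-species Vlasov–Maxwell–Boltzmann system in $\mathbb R^3$. For small data, Chen, Yang and Zhong obtained the error $\varepsilon|\ln\varepsilon|^4(1+t)^{-(5-\sigma)/8}$ plus an initial layer. We improve this to $\varepsilon(1+t)^{-1}$ and remove the smallness assumption: the estimate holds up to any time before the limit solution blows up, and globally if that solution decays as small solutions do. The rate is sharp. Its exact large-time coefficient is proportional to the initial electromagnetic momentum. We also find the sharp decay exponents of the initial layer.

## 1. Introduction

### 1.1 The equations

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write the distribution function as $\mu+\varepsilon\sqrt\mu f$. In the scaling of [CYZ], $U=(f,E,B)$ solves

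$$
\begin{aligned}
&\partial_tf+\varepsilon^{-1}(v\cdot\nabla_xf-E\cdot v\sqrt\mu)-\varepsilon^{-2}Lf=F[f]+\varepsilon^{-1}\Gamma(f,f),\\
&\varepsilon\partial_tE=\nabla\times B-m,\quad \varepsilon\partial_tB=-\nabla\times E,\quad \nabla\cdot E=n,\quad\nabla\cdot B=0 .
\end{aligned}\tag{1.1}
$$

Here $F[f]=\frac12(v\cdot E)f-(E+v\times B)\cdot\nabla_vf$. With $Q$ the hard-sphere collision operator, $\Gamma(f,f')=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu f')$ and $Lf=\Gamma(\sqrt\mu,f)+\Gamma(f,\sqrt\mu)$. The collision frequency is $\nu\simeq1+|v|$.

Let $P_0$ be the orthogonal projection onto $\ker L$, let $P_1=I-P_0$, and put

$$a=P_0f=(n+m\cdot v)\sqrt\mu+q\chi,\qquad \chi=\frac{|v|^2-3}{\sqrt6}\sqrt\mu,\qquad g=P_1f .$$

We identify $W=(a,E,B)$ with $(n,m,q,E,B)$ and write $U=W+g$. Initial data $U_0=W_0+g_0$ are real and satisfy the two divergence constraints.

Put $\gamma=\sqrt{2/3}$, $\kappa_0=-(L^{-1}(v_1v_2\sqrt\mu),v_1v_2\sqrt\mu)$ and $\kappa_1=-(L^{-1}P_1(v_1\chi),v_1\chi)$. The limit $U_*=(n,m,q,E,B)$ solves the Navier–Stokes–Maxwell–Fourier system

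$$
\begin{aligned}
&m=\nabla\times B,\quad \nabla\cdot B=0,\quad E=\nabla(n+\gamma q),\quad\nabla\cdot E=n,\\
&\partial_t(B+\nabla\times m)=\nabla\times(\kappa_0\Delta m+nE+m\times B-m\cdot\nabla m),\\
&\partial_t(q-\gamma n)=\kappa_1\Delta q+\gamma\, m\cdot E-\tfrac53m\cdot\nabla q .
\end{aligned}\tag{1.2}
$$

The initial values of $B+\nabla\times m$ and $q-\gamma n$ are those of $U_0$. This is the initial condition encoded in the Duhamel formula of [CYZ].

**Notation.** We write $\langle t\rangle=(1+t^2)^{1/2}$ and $s=|\xi|$. The norm of $L^2_v\times\mathbb C^6$ is $|\cdot|$, and $|f|_\nu=|\nu^{1/2}f|$. The $L^p$ norm of $|U|$, in $x$ or in $\xi$, is $\|U\|_p$. The space $H^N$ involves only $x$-derivatives, whereas

$$\|U\|_{X^N}^2=\sum_{|\alpha|+|\beta|\le N}\|\partial_x^\alpha\partial_v^\beta f\|_2^2+\|(E,B)\|_{H^N}^2 .$$

In $\|f\|_{X^N_\pm}$, each derivative carries the weight $\nu^{\pm1/2}$.

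### 1.2 The initial layer

The singular part of the macroscopic equations has the skew-adjoint symbol

$$\mathsf AW=\big(-i\xi\cdot m,\ E-i\xi(n+\gamma q),\ -i\gamma\xi\cdot m,\ i\xi\times B-m,\ -i\xi\times E\big).$$

The space $\{i\xi\cdot E=n,\ \xi\cdot B=0\}\subset\mathbb C^{11}$ is the orthogonal sum of the following subspaces, on which $\mathsf A=i\omega_j$. The $b_j$ are damping rates, derived in §2.3.

| $j$ | subspace | $\omega_j$ | $b_j$ |
|---|---|---|---|
| mag | $n=q=0,\ E=0,\ m=i\xi\times B$ | $0$ | $\kappa_0s^4/(1+s^2)$ |
| th | $m=B=0,\ E=i\xi(n+\gamma q)$ | $0$ | $3\kappa_1s^2(1+s^2)/(3+5s^2)$ |
| L$\pm$ | $B=0,\ E\parallel\xi,\ m=-i\omega_jE,\ q=\gamma n$ | $\pm\sqrt{1+5s^2/3}$ | $\frac23\kappa_0s^2+\kappa_1s^4/(3+5s^2)$ |
| T$\pm$ | $n=q=0,\ m=E/(i\omega_j),\ B=-\xi\times E/\omega_j$ | $\pm\sqrt{1+s^2}$ | $\kappa_0s^2/(2+2s^2)$ |

Let $\Pi_j$ be the orthogonal projections. Define the Fourier multiplier

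$$\mathsf T(t)=\sum_je^{(i\omega_j/\varepsilon-b_j)t}\,\Pi_j=\mathsf T^{\rm sl}(t)+\mathsf T^{\rm os}(t),$$

where $\mathsf T^{\rm sl}$ contains the slow modes mag and th. The oscillating layer and the kinetic layer are

$$Z(t)=\mathsf T^{\rm os}(t)W_0,\qquad g^L(t)=e^{tL/\varepsilon^2}g_0 .$$

The data are *well prepared* if $Z=0$ and $g_0=0$.

### 1.3 Previous results

The best result I know for (1.1) is Theorem 1.2 of Chen, Yang and Zhong [CYZ]; I refer to the arXiv version. It assumes that $U_0$ has small norm, at most $\delta_0$, in $L^1$ and in the $\nu$-weighted version of $X^6$. It states that, for small $\sigma>0$,

$$\|U(t)-U_*(t)\|_\infty\le C\delta_0\Big(\varepsilon|\ln\varepsilon|^4(1+t)^{-\frac{5-\sigma}8}+(1+t/\varepsilon)^{-1}\Big).\tag{1.3}$$

For well-prepared data it gives $C\delta_0\varepsilon(1+t)^{-(5-\sigma)/8}$. A remark there states the latter bound for general small data after subtracting the layer.

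Yang and Zhong [YZ] treat the two-species system. Wu, Zhou, Gong and Xu [WZGX] and Liu, Xu and Zhou [LXZ] treat small solutions of the one-species system in a different scaling. For the Boltzmann equation without fields, Gallagher and Tristani [GT] showed that the kinetic solution lives as long as the fluid solution. I know of no such result for (1.1).

### 1.4 New results

**Theorem 1.** *For every $M_0>0$ there are $\varepsilon_0,C>0$ with the following property. Let $0<t_*\le\infty$ and $\|U_0\|_{X^6}+\|U_0\|_1\le M_0$. Suppose that $U_*\in C([0,t_*);H^4)$ and*

$$\|U_*(t)\|_{H^4}\le M_0\langle t\rangle^{-3/8},\qquad 0\le t<t_* .\tag{H}$$

*Then for $0<\varepsilon\le\varepsilon_0$, system (1.1) has a unique solution $U\in C([0,t_*);X^6)$ with $f\in L^2_{\rm loc}([0,t_*);X^6_+)$. It satisfies $\|U\|_{X^6}+\langle t\rangle^{3/8}\|U\|_{X^5}\le C$ and*

$$\|U(t)-U_*(t)-Z(t)-g^L(t)\|_\infty\le\frac{C\varepsilon}{1+t},\qquad 0\le t<t_*.\tag{1.4}$$

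For arbitrary data, (H) holds with a suitable $M_0$ for every $t_*$ smaller than the lifespan of $U_*$. By Lemma 8 below, it holds with $t_*=\infty$ if $W_0$ is small in $H^4\cap L^1$, which covers all the data of [CYZ]. It also holds with $t_*=\infty$ if only $B_0+\nabla\times m_0$ and $q_0-\gamma n_0$ are small in $H^4\cap L^1$. The oscillating and microscopic parts may then be arbitrarily large.

**Corollary 2.** *Under the hypotheses of Theorem 1,*

$$\|U(t)-U_*(t)\|_\infty\le C\Big(\frac{\varepsilon}{1+t}+\Big(1+\frac t\varepsilon\Big)^{-3/2}+e^{-ct}\Big(1+\frac t\varepsilon\Big)^{-\vartheta}\Big),\qquad\vartheta=\frac{27}{28}.$$

*For well-prepared data only the first term is present. One may take $\vartheta=\frac{6N-9}{4N+4}$ if $W_0\in H^N$ with $N\ge6$, and $\vartheta=\frac32$ if $W_0\in W^{3,1}$. The constant then depends also on the additional norm.*

**Theorem 3 (sharpness).** *In (a) and (b), assume the hypotheses of Theorem 1.*

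*(a) Let $t_*=\infty$. Put $\mathcal P=\int E_0\times B_0\,dx$, and let $\Psi_t$ be the kernel of $e^{-\kappa_0t\Delta^2}$. For each fixed $\varepsilon\le\varepsilon_0$,*

$$\|U(t)-U_*(t)-\varepsilon(0,0,\nabla\Psi_t\times\mathcal P)\|_\infty=o(1/t)\qquad(t\to\infty).$$

*Hence $t\|U(t)-U_*(t)\|_\infty\to\varepsilon|\mathcal P|\,\|\nabla\Psi_1\|_\infty$. There are arbitrarily small well-prepared Schwartz data with $\mathcal P\ne0$.*

*(b) If $Z(0)\ne0$, then $\|U(t)-U_*(t)\|_\infty\ge c(1+t/\varepsilon)^{-3/2}-C\varepsilon$ for $t<\min(1,t_*)$, with $c=c(W_0)>0$.*

*(c) There is $c>0$ such that, for all $\delta>0$ and all large $\theta$, some datum with $g_0=0$ and $\|W_0\|_{H^6\cap L^1}\le\delta$ satisfies*

$$\liminf_{\varepsilon\to0}\|U(\varepsilon\theta)-U_*(\varepsilon\theta)\|_\infty\ge c\,\delta\,\theta^{-27/28}.$$

So neither factor in $\varepsilon(1+t)^{-1}$ can be improved, and no ill-prepared datum has an oscillating layer with exponent better than $3/2$.

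Part (c) also corrects (1.3). The layer exponent $1$ cannot hold uniformly over the class of data in [CYZ]; the right exponent for that class is $27/28$. (The proof there uses $L^1\cap H^3\subset W^{5/2,p}$ with $p$ close to $1$, which fails.) With one more derivative on $W_0$, Corollary 2 gives $\vartheta=33/32>1$.

**Method.** A normal form at each frequency, in the spirit of averaging for fast singular limits [S], replaces the kinetic spectral analysis. We combine it with Guo's energy method [G1, G2], and with compensating functionals and time weights of the kind used in [D, DS]. Poynting's identities write the fluid nonlinearity as a divergence plus $\varepsilon$ times a time derivative. This yields both the rate and its coefficient. As in [GT], knowledge of the limit solution replaces smallness. No result of [CYZ] is used.

## 2. Preliminaries

### 2.1 The collision operators

We use the following standard hard-sphere facts; see [G1, §2] and [G2], and [BGL] for (2.4). The operator $L$ is self-adjoint on $\{\nu f\in L^2\}$. The derivatives of $\nu$ are bounded, and $L+\nu$ is bounded on each $H^N_v$. Moreover,

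$$-(Lf,f)\ge\lambda_0|P_1f|_\nu^2,\qquad|\nu L^{-1}P_1f|\lesssim|f|,\tag{2.1}$$

$$-\sum_{1\le|\beta|\le N}(\partial_v^\beta Lf,\partial_v^\beta f)\ge\tfrac12\sum_{1\le|\beta|\le N}|\partial_v^\beta f|_\nu^2-C_N|f|^2,\tag{2.2}$$

$$
\begin{gathered}
|\nu^{-1/2}\partial_v^\beta\Gamma(f,f')|\lesssim\sum_{\beta_1+\beta_2\le\beta}\big(|\partial_v^{\beta_1}f|_\nu|\partial_v^{\beta_2}f'|+|\partial_v^{\beta_1}f|\,|\partial_v^{\beta_2}f'|_\nu\big),\\
|\nu^{-1}\Gamma(f,f')|\lesssim|f|\,|f'|,
\end{gathered}\tag{2.3}
$$

$$P_0\Gamma(f,f)=0,\qquad\Gamma(a,a)=-\tfrac12L(a^2/\sqrt\mu)\quad(a\in\ker L).\tag{2.4}$$

Integration by parts shows that $P_0F[f]$ has components $(0,\ nE+m\times B,\ \gamma m\cdot E)$. In particular $P_0F[g]=0$.

### 2.2 Local existence

**Lemma 4.** *There is $c_1>0$ such that, if $\varepsilon(1+\|U_0\|_{X^6})\le c_1$, then (1.1) has a unique solution in the class of Theorem 1 on an interval $[0,t_1]$, where $t_1$ depends only on $\varepsilon$.*

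*Proof.* This is the usual iteration (compare [G2]); we check the smallness it requires. Given $U^j$, solve

$$(\partial_t+\varepsilon^{-1}v\cdot\nabla_x+\varepsilon^{-2}\nu)f^{j+1}-F^j[f^{j+1}]=\varepsilon^{-2}(L+\nu)f^j+\varepsilon^{-1}\big(E^j\cdot v\sqrt\mu+\Gamma(f^j,f^j)\big),$$

together with the two Maxwell evolution equations with current $m^j$. Here $F^j$ uses $(E^j,B^j)$. Put $A_j^2=\sup_{t\le t_1}\|U^j\|_{X^6}^2+\varepsilon^{-2}\int_0^{t_1}\|f^j\|_{X^6_+}^2$. The transport field is divergence free and $|v|\lesssim\nu$. Hence (2.3) and Sobolev's inequality give

$$A_{j+1}^2\le C\|U_0\|_{X^6}^2+C_\varepsilon t_1(A_j^2+A_{j+1}^2)+C\varepsilon^2(A_jA_{j+1}^2+A_j^4).$$

For $c_1$ and then $t_1$ small, this gives $A_j\le C'\|U_0\|_{X^6}$. The same estimate without derivatives, applied to differences, gives contraction and uniqueness. The constraints propagate because $\varepsilon\partial_tn+\nabla\cdot m=0$.

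As usual, the top-order energy identities are justified by truncation in $v$ and Friedrichs mollification. They also give continuity in $X^6$. ∎

### 2.3 The macroscopic structure

Put $\mathsf CW=-iP_1(v\cdot\xi)a$. After Fourier transform, with hats dropped, (1.1) becomes

$$
\begin{aligned}
W'&=\varepsilon^{-1}\mathsf AW-\varepsilon^{-1}\mathsf C^*g+p,\\
g'&=\varepsilon^{-2}Lg-i\varepsilon^{-1}P_1(v\cdot\xi)g+\varepsilon^{-1}\mathsf CW+\varepsilon^{-1}h .
\end{aligned}\tag{2.5}
$$

Here $p$ and $h$ are the Fourier transforms of $P_0F[a]$ and $\Gamma(f,f)+\varepsilon P_1F[f]$. Note that $p$ has only $m$- and $q$-components.

We have $|\mathsf CW|\simeq s|(m,q)|$. By rotation invariance, $\mathsf D=\mathsf C^*L^{-1}\mathsf C$ is given by

$$\mathsf DW=-\big(0,\ \kappa_0(s^2m+\tfrac13\xi(\xi\cdot m)),\ \kappa_1s^2q,\ 0,\ 0\big).$$

Inserting the subspaces of §1.2 gives $\Pi_j\mathsf D\Pi_j=-b_j\Pi_j$.

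The matrix $\mathsf D$ does not couple the family {th, L$\pm$} to the family {mag, T$\pm$}. Within a family, $|\omega_j-\omega_l|\ge\langle s\rangle$ for $j\neq l$. With $\sum'$ running over such pairs, define

$$\bar{\mathsf D}=-\sum_jb_j\Pi_j,\qquad \Xi={\sum}'\frac{\Pi_j\mathsf D\Pi_l}{i(\omega_j-\omega_l)},\qquad [W]^2=\sum_jb_j|\Pi_jW|^2 .$$

Then $\mathsf A\Xi-\Xi\mathsf A=\mathsf D-\bar{\mathsf D}$. Since $|\mathsf CW|^2\simeq-(\mathsf DW,W)$, we have $|\mathsf C\Pi_j|\lesssim\sqrt{b_j}\lesssim s$. By duality and (2.1),

$$
\begin{gathered}
|\mathsf CW|\lesssim[W]\lesssim s|W|,\qquad|\Pi_j\Xi W|\lesssim\sqrt{b_j}\,\langle s\rangle^{-1}[W],\\
|\Pi_jp|\lesssim s^{-1}\sqrt{b_j}\,|p|,\qquad|\Pi_j\mathsf C^*L^{-1}P_1h|\lesssim\sqrt{b_j}\,|\nu^{-1}h| .
\end{gathered}\tag{2.6}
$$

The quantities $B+i\xi\times m$ and $q-\gamma n$ vanish on the oscillating modes and determine the slow projections. In particular,

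$$|\Pi_{\rm mag}W|=\langle s\rangle^{-1}|B+i\xi\times m|,\qquad|\Pi_{\rm th}W|\simeq|q-\gamma n|,\tag{2.7}$$

and the $B$-component of $\Pi_{\rm mag}W$ is $\langle s\rangle^{-2}(B+i\xi\times m)$.

### 2.4 The fluid nonlinearity

By (2.4), $\mathcal N(W)=P_0F[a]+P_0\,v\cdot\nabla L^{-1}\Gamma(a,a)$ has only two components:

$$\mathcal N_m=nE+m\times B-\nabla\cdot(m\otimes m-\tfrac13|m|^2I),\qquad\mathcal N_q=\gamma m\cdot E-\tfrac53\nabla\cdot(qm).$$

Maxwell's equations give Poynting's identities

$$
\begin{aligned}
nE+m\times B&=\nabla\cdot\big(E\otimes E+B\otimes B-\tfrac12(|E|^2+|B|^2)I\big)-\varepsilon\partial_t(E\times B),\\
m\cdot E&=-\nabla\cdot(E\times B)-\tfrac\varepsilon2\partial_t(|E|^2+|B|^2).
\end{aligned}
$$

For $U_*$ they hold with $\varepsilon=0$. So there is a symmetric bilinear map $\mathcal B$ with constant coefficients such that

$$\mathcal N(W)=\operatorname{div}\mathcal B(W,W)-\varepsilon\partial_tJ,\qquad\mathcal N(U_*)=\operatorname{div}\mathcal B(U_*,U_*).\tag{2.8}$$

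Here $J_m=E\times B$, $J_q=\frac\gamma2(|E|^2+|B|^2)$, and the other components of $J$ vanish.

Let $\mathcal K(t)$ be the kernel of $\mathsf T^{\rm sl}(t)\operatorname{div}$, acting on fluxes in the $m$- and $q$-equations. We write $\star$ for convolution in $x$ or $\xi$, and $*$ for convolution in time over $[0,t]$. System (1.2) is equivalent to

$$U_*(t)=\mathsf T^{\rm sl}(t)W_0+\int_0^t\mathcal K(t-\tau)\star\mathcal B(U_*,U_*)\,d\tau .\tag{2.9}$$

## 3. Estimates at a fixed frequency

In this section $\xi\ne0$ is fixed and constants are absolute. For a solution of (2.5) satisfying the constraints, put

$$\sigma=|p|+|\nu^{-1/2}h|,\qquad\sigma_1=|p|+|\nu^{-1}h|,$$

$$|W|_*^2=|a|^2+\frac{|E|^2}{\langle s\rangle^2}+\frac{s^2|B|^2}{\langle s\rangle^4},\qquad\mathfrak d=\frac{|g|_\nu^2}{\varepsilon^2}+\frac{s^2|W|_*^2}{1+\varepsilon^2s^2}.$$

**Lemma 5.** *For $\varepsilon\le1$ there is a quadratic form $\mathcal F\simeq|U|^2$ such that*

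$$\mathcal F'+c\,\mathfrak d\le2\operatorname{Re}(p,a)+2\varepsilon^{-1}\operatorname{Re}(h,g)+\frac{C\sigma_1^2}{1+\varepsilon^2s^2}.\tag{3.1}$$

*Proof.* Let $I_1=-\operatorname{Re}(\mathsf CW,g)$, $I_2=\operatorname{Re}(m,i\xi n)$ and

$$I_3=-\operatorname{Re}(m,E)-\tfrac12\langle s\rangle^{-2}\operatorname{Re}(E,i\xi\times B).$$

Suppose first that $p=h=0$. Using (2.5), $(E,i\xi n)=-|n|^2$ and $|\xi\times B|=s|B|$, we find

$$
\begin{aligned}
\varepsilon I_1'&\le-cs^2|(m,q)|^2+C(\varepsilon^{-2}+s^2)|g|^2+C\langle s\rangle|g|\,s|W|_*,\\
\varepsilon I_2'&\le-\tfrac12s^2|n|^2+Cs^2(|(m,q)|^2+|g|^2),\\
\varepsilon I_3'&\le-\tfrac14(|E|^2+s^2\langle s\rangle^{-2}|B|^2)+C\langle s\rangle^2|f|^2 .
\end{aligned}
$$

Put $I=I_1+\eta_2I_2+\eta_3s^2\langle s\rangle^{-2}I_3$ with $0<\eta_3\ll\eta_2\ll1$. Then $|I|\lesssim s|U|^2$. The sources add at most $C\sigma_1(s|W|_*+\varepsilon s|g|)$ to $\varepsilon I'$. Therefore

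$$\varepsilon I'\le-cs^2|W|_*^2+C(\varepsilon^{-2}+s^2)|g|^2+C\sigma_1^2 .$$

Also $(|U|^2)'=2\varepsilon^{-2}(Lg,g)+2\operatorname{Re}(p,a)+2\varepsilon^{-1}\operatorname{Re}(h,g)$. Take $\mathcal F=|U|^2+\eta\varepsilon(1+\varepsilon^2s^2)^{-1}I$ with $\eta$ small. ∎

For small constants $0<c\ll c_0\ll1$, define

$$(\mathcal M\phi)(t)^2=\varepsilon^{-2}\int_0^te^{-c_0(t-\tau)/\varepsilon^2}\phi(\tau)^2d\tau,\qquad\Sigma=\sigma_1+\mathcal M\sigma,$$

$$k(t)=e^{-cs^2t}+s^2e^{-cs^4t},\qquad\Phi=k|U_0|+se^{-cs^4t}|B_0|+k*\Sigma,$$

$$\Theta^2=e^{-ct/s^2}|U_0|^2+\int_0^te^{-c(t-\tau)/s^2}\sigma^2d\tau,$$

$$V=\mathsf T(t)W_0+\mathsf T*(p+\mathsf C^*L^{-1}h).$$

**Proposition 6.** *For sufficiently small $\varepsilon$,*

$$
\begin{aligned}
&|U-V-g^L|\lesssim\varepsilon(\Phi+\Sigma)&&(s\le1),\\
&|U|\lesssim\Theta,\qquad|U-V-g^L|\lesssim\varepsilon(s\Theta+\mathcal M\sigma)&&(s\ge1).
\end{aligned}
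$$

*Proof.* **Normal form.** Let $Y=W+\varepsilon\Xi W+\varepsilon\mathsf C^*L^{-1}g$. By (2.5) and the commutator identity for $\Xi$,

$$Y'=(\varepsilon^{-1}\mathsf A+\bar{\mathsf D})Y+p+\mathsf C^*L^{-1}h+r,$$

$$r=-i\mathsf C^*L^{-1}P_1(v\cdot\xi)g-\Xi\mathsf C^*g+\varepsilon\Xi p-\varepsilon\bar{\mathsf D}\Xi W-(\mathsf A+\varepsilon\bar{\mathsf D})\mathsf C^*L^{-1}g .$$

Thus $Y-V=\mathsf T(t)(Y(0)-W_0)+\mathsf T*r$. For $\varepsilon s\le1$, (2.6) gives

$$
\begin{gathered}
|\Pi_jr|\lesssim\sqrt{b_j}\,\big((s+|\omega_j|)|g|+\varepsilon s[W]+\varepsilon|p|\big),\\
|\Pi_j(Y(0)-W_0)|\lesssim\varepsilon\sqrt{b_j}\,|U_0| .
\end{gathered}\tag{3.2}
$$

**Microscopic part.** The difference $d=g-g^L$ vanishes at $t=0$ and satisfies

$$(|d|^2)'+\lambda_0\varepsilon^{-2}|d|_\nu^2\lesssim[W]^2+\sigma^2+s^2|g^L|_\nu^2 .\tag{3.3}$$

The energy identity for $g^L$ gives $|g^L|+\mathcal M|g^L|_\nu\lesssim e_\varepsilon|g_0|$, where $e_\varepsilon(t)=e^{-c_0t/(2\varepsilon^2)}$. Hence

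$$|g-g^L|\lesssim\varepsilon\big(se_\varepsilon|g_0|+\mathcal M[W]+\mathcal M\sigma\big).\tag{3.4}$$

**The case $s\ge1$.** Here $\mathfrak d\gtrsim|a|^2+s^{-2}|U|^2$. So (3.1) yields

$$|U(t)|^2+\int_0^te^{-c(t-\tau)/s^2}\mathfrak d\,d\tau\lesssim\Theta^2.\tag{3.5}$$

All $b_j$ are at least $c$, and by Cauchy–Schwarz

$$\big(\sqrt{b_j}\,e^{-b_jt}\big)*\phi\le\big(e^{-b_jt}*\phi^2\big)^{1/2}.\tag{3.6}$$

With (2.6) this gives $|V|+|g^L|\lesssim\Theta$, which settles the range $\varepsilon s\ge1$.

Let $1\le s\le1/\varepsilon$. The table shows that $b_{{\rm T}\pm}\lesssim1$, and that $|\Pi_jW|\lesssim|a|+|W|/s$ for the other modes. Hence $[W]^2\lesssim\mathfrak d$, and (3.2) gives $|\Pi_jr|\lesssim\varepsilon s\sqrt{b_j}(\sqrt{\mathfrak d}+\sigma)$. By (3.5) and (3.6), $|Y-V|\lesssim\varepsilon s\Theta$. Finally $|Y-W|\lesssim\varepsilon s|U|$ and $\mathcal M[W]\lesssim s\Theta$, so (3.4) completes this case.

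**The case $s\le1$.** Choose $c$ so that $b_{\rm mag}\ge2cs^4$ and the other $b_j$ are at least $2cs^2$. Put $\tilde k(t)=k(2t)$. Direct integration gives

$$s^2\,\tilde k*k\lesssim k,\qquad s^2\,\tilde k*e^{-cs^4t}\lesssim e^{-cs^4t},\qquad\tilde k*e_\varepsilon\lesssim\varepsilon^2k.$$

Hence $s^2\tilde k*\Phi\lesssim\Phi$. Since $\Phi(\tau)\le e^{c(t-\tau)}\Phi(t)$ for $\tau\le t$, we also have $\mathcal M\Phi\lesssim\Phi$. By (2.6) and (2.7), $[V]\lesssim s\Phi$.

Let $\varkappa$ be the supremum of $|Y-V|/\Phi$ over a compact time interval. (If $U_0(\xi)=0$, add $\eta k$ to $\Phi$ and let $\eta\to0$ at the end.) Then $[Y]\lesssim s(1+\varkappa)\Phi$.

For small $\varepsilon$, (2.6) gives $[W]\lesssim[Y]+\varepsilon s^2|g|$. Inserting this in (3.3) and absorbing the term in $d$, we see that (3.4) holds with $[Y]$ in place of $[W]$. Thus

$$|g-g^L|\lesssim\varepsilon s(1+\varkappa)\Phi+\varepsilon\Sigma .\tag{3.7}$$

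Put $\varrho=e_\varepsilon|g_0|+\varepsilon s^2(1+\varkappa)\Phi+\varepsilon\Sigma$. By (3.2), $|\Pi_jr|\lesssim\varrho$ for all $j$. Since $\omega_{\rm mag}=0$ and $b_{\rm mag}\lesssim s^4$, we even have $|\Pi_{\rm mag}r|\lesssim s^2\varrho$. Therefore

$$|Y-V|\lesssim\varepsilon k|U_0|+\tilde k*\varrho\lesssim\varepsilon(1+\varkappa)\Phi .$$

So $\varkappa\lesssim\varepsilon$ for small $\varepsilon$. The claim follows from (3.7) and $|Y-W|\lesssim\varepsilon([W]+|g|)\lesssim\varepsilon(\Phi+\Sigma)$. ∎

## 4. Kernels, dispersion and the limit solution

Constants may now depend on $M_0$. On $\{s\le1\}$ we repeatedly use

$$\|s^le^{-cs^4t}\|_r\lesssim\langle t\rangle^{-\frac l4-\frac3{4r}},\qquad\|s^le^{-cs^2t}\|_r\lesssim\langle t\rangle^{-\frac l2-\frac3{2r}} .\tag{4.1}$$

Let $\Delta_\lambda$, $\lambda=1,2,4,\dots$, be inhomogeneous Littlewood–Paley blocks. The Besov space $B^1_{\infty,1}$, with norm $\sum\lambda\|\Delta_\lambda\phi\|_\infty$, is an algebra, and $\|\phi\|_{B^1_{\infty,1}}\lesssim\|\langle s\rangle\hat\phi\|_1$.

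We quote the classical Klein–Gordon estimate in $\mathbb R^3$ (see [GPW]):

$$\|e^{i\theta\sqrt{1-\Delta}}\Delta_\lambda\phi\|_\infty\lesssim\min(\lambda^3,\lambda^{5/2}|\theta|^{-3/2})\|\phi\|_1 .\tag{4.2}$$

By scaling it applies to every nonzero $\omega_j$.

**Lemma 7.**

*(a) $\|\mathcal K(t)\|_1\lesssim t^{-1/2}$ for $t>0$, and $\|\mathcal K(t)\|_r\lesssim t^{-5/4+3/(4r)}$ for $t\ge1$, $1\le r\le\infty$. Moreover,*

$$\|\mathcal K(t)\star\phi\|_\infty\lesssim\|\phi\|_{B^1_{\infty,1}},\qquad\|\mathsf T^{\rm sl}(t)W_0\|_{3/2}\lesssim\langle t\rangle^{-1/4}.$$

*(b) $\|\mathsf T^{\rm os}(t)\phi\|_\infty\lesssim\langle t/\varepsilon\rangle^{-3/2}\|\phi\|_{W^{3,1}\cap H^2}$. With $\vartheta$ as in Corollary 2,*

$$\|Z(t)\|_\infty\lesssim\langle t/\varepsilon\rangle^{-3/2}+e^{-ct}\langle t/\varepsilon\rangle^{-\vartheta}.$$

*(c) $\int_0^\infty\langle t\rangle^{1/4}\|Z(t)\|_{B^1_{\infty,1}}dt\lesssim\varepsilon$.*

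*(d) For $t\ge2$, $\ \big\|\int_0^{t/2}|\mathcal K(t-\tau)|\star|Z(\tau)|^2d\tau\big\|_\infty\lesssim\varepsilon/t$.*

*Proof.* The formulas in §1.2 give $|\partial^\alpha\Pi_j|\lesssim s^{-|\alpha|}$ and $|\partial^\alpha b_j|\lesssim s^{-|\alpha|}b_j$. Thus

$$|\partial_\xi^\alpha(e^{-b_jt}\Pi_j)|\lesssim s^{-|\alpha|}e^{-b_jt/2}.\tag{4.3}$$

So the piece of $e^{-b_jt}\Pi_j$ on any annulus $s\simeq\lambda\in2^{\mathbb Z}$ has a kernel of $L^1$ norm $\lesssim e^{-cb_j(\lambda)t}$.

(a) By the formula for $\Pi_{\rm mag}$ after (2.7), and since $b_{\rm th}\simeq s^2$, the corresponding pieces of $\mathcal K$ have $L^1$ norm $\lesssim\sqrt{b_j(\lambda)}\,e^{-cb_j(\lambda)t}$. The slow rates grow geometrically in $\lambda$, so these norms sum to $O(t^{-1/2})$. Each is also $O(\lambda)$, which gives the Besov bound.

Integrating the symbol gives $\|\mathcal K(t)\|_\infty\lesssim t^{-5/4}$ for $t\geq1$, and interpolation gives the other $r$. By Bernstein's and Hölder's inequalities,

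$$\|\mathsf T^{\rm sl}(t)W_0\|_{3/2}\lesssim\sum_{\lambda\le1}\lambda e^{-c\lambda^4t}\|W_0\|_1+e^{-ct}\sum_{\lambda>1}\|W_0\|_1^{1/3}\|\Delta_\lambda W_0\|_2^{2/3}\lesssim\langle t\rangle^{-1/4}.$$

(b) Put $\theta=t/\varepsilon$. The projections are singular at $\xi=0$, so we split the lowest block into annuli $s\simeq\lambda\lesssim1$ and rescale $\xi=\lambda\eta$. The phase $\lambda^{-2}(|\omega_j(\lambda\eta)|-1)$ has bounded derivatives, gradient of size one and uniformly positive Hessian. The amplitude is uniformly smooth by (4.3).

Stationary phase bounds the kernel of this piece by $\lambda^3\langle\theta\lambda^2\rangle^{-3/2}$. Integration by parts bounds it by $\lambda^3\langle\theta\lambda^2\rangle^{-2}$ unless $|x|\simeq\theta\lambda$. For each $x$, that exception concerns only $O(1)$ values of $\lambda$. Summing, and using (4.2) for $\lambda\ge2$, we obtain

$$
\begin{aligned}
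\|\Delta_1\mathsf T^{\rm os}(t)\phi\|_\infty&\lesssim\langle\theta\rangle^{-3/2}\|\phi\|_1,\\
\|\Delta_\lambda\mathsf T^{\rm os}(t)\phi\|_\infty&\lesssim e^{-ct}\min\big(\lambda^{5/2}\theta^{-3/2}\|\Delta_\lambda\phi\|_1,\ \lambda^{3/2}\|\Delta_\lambda\phi\|_2\big).
\end{aligned}\tag{4.4}
$$

Summation over $\lambda$ proves (b). For $L^1\cap H^N$ data, split the sum at $\lambda^{N+1}=\theta^{3/2}$.

(c) The lowest block is covered by (4.4). For $\lambda\ge2$ let $z(\theta)=\|e^{i\theta\omega_j}\Delta_\lambda W_0\|_\infty$. The factor in (4.2) has $L^1_\theta$ norm $O(\lambda^{8/3})$. The $TT^*$ argument and Young's inequality therefore give

$$\|z\|_{L^2}\lesssim\lambda^{4/3}\|\Delta_\lambda W_0\|_2\lesssim\lambda^{-14/3}.$$

For every $A>0$ it follows that $\int_0^\infty z\lesssim A^{1/2}\lambda^{-14/3}+A^{-1/2}\lambda^{5/2}$. Optimizing gives $\int_0^\infty z\lesssim\lambda^{-13/12}$. The damping $e^{-ct}$ absorbs $\langle t\rangle^{1/4}$, and $\sum\lambda\cdot\lambda^{-13/12}<\infty$. The factor $\varepsilon$ comes from $dt=\varepsilon\,d\theta$.

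(d) With $\Delta_\lambda Z$ in place of $Z$, (a) and (4.4) bound the integral by

$$\int_0^\infty\min\big(t^{-5/4}\lambda^{-12},\ t^{-1/2}\lambda^5(\tau/\varepsilon)^{-3}\big)d\tau\lesssim\varepsilon t^{-1}\lambda^{-19/3}.$$

Sum the square roots, using Minkowski's inequality. ∎

Our bootstrap norm is

$$\mathfrak n(t,U)=\langle t\rangle^{3/8}\|U\|_2+\langle t\rangle^{5/8}\|f\|_2+\langle t\rangle^{3/4}\big(\|\hat U\|_1+\|\nabla_x^3U\|_2\big).$$

It controls $\langle t\rangle^{5/8}\|f\|_{H^3}$ and $\langle t\rangle^{3/4}\|\langle s\rangle\hat U\|_1$.

**Lemma 8.** *Equation (2.9) is locally well posed in $H^4$. If $\delta=\|U_*(0)\|_{H^4}+\|\hat U_*(0)\|_\infty$ is below an absolute threshold, the solution is global and $\|U_*\|_{H^4}\le C\delta\langle t\rangle^{-3/8}$. Under the hypotheses of Theorem 1, there is $M_1=M_1(M_0)$ such that*

$$\mathfrak n(t,U_*)+\mathfrak n(t,\mathsf T^{\rm sl}(t)W_0)+\mathfrak n(t,Z)+\mathfrak n(t,g^L)\le M_1.\tag{4.5}$$

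*Proof.* The symbol of $\mathcal K(t)$ is $O(se^{-cs^2t}+s^2e^{-cs^4t})$ for $s\le1$, and $O(t^{-1/2}e^{-ct})$ for $s\ge1$. Hence

$$\|\mathcal K(t)\star\mathcal B(\phi,\psi)\|_{H^4}\le C\big(\langle t\rangle^{-7/8}+t^{-1/2}e^{-ct}\big)\|\phi\|_{H^4}\|\psi\|_{H^4}.$$

The time convolution of this factor with $\langle t\rangle^{-3/4}$ is $O(\langle t\rangle^{-5/8})$. The contraction principle gives the first two assertions.

The $f$-component of $\Pi_{\rm mag}$ carries an extra factor $s$. So the three linear terms in (4.5) are bounded by (4.1) and (2.1). For $U_*$, the $L^2$ bound is (H). For each of the other three norms, (4.1) bounds the Duhamel kernel by $\langle t\rangle^{-9/8}+t^{-1/2}e^{-ct}$. Its convolution with $\langle t\rangle^{-3/4}$ is $O(\langle t\rangle^{-3/4})$. ∎

## 5. A priori estimates

Let $M=2(M_1+1)$. In §5 and §6.1 we assume that the solution exists on a compact interval $[0,t_1]\subset[0,t_*)$, where

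$$\mathfrak n(t,U)\le M,\qquad\varepsilon(1+\|U\|_{X^6})\le c_1.\tag{5.1}$$

We decrease the absolute constant $c_1$ if necessary. Other constants depend on $M_0$, but not on $t_1$ or $\varepsilon$.

### 5.1 Energy estimates

Put $G_N=\|g\|_{X^N_+}$ and, for $N=5,6$,

$$\mathcal D_N=\varepsilon^{-2}G_N^2+\|\nabla a\|_{H^{N-1}}^2+\|\nabla^2W\|_{H^{N-3}}^2 .$$

**Lemma 9.**

$$\|U\|_{X^6}^2+\int_0^t\mathcal D_6\lesssim1,\qquad\|U\|_{X^5}^2+\int_{t/2}^t\mathcal D_5\lesssim\langle t\rangle^{-3/4},\tag{5.2}$$

$$\|g\|_{X^2}+\mathcal MG_2\lesssim e_\varepsilon(t)+\varepsilon\langle t\rangle^{-5/8}.\tag{5.3}$$

*Proof.* Write $\Lambda=\|W\|_\infty$ and $X=\|U\|_{X^6}$. Let $N\in\{2,5,6\}$, and let $\partial=\partial_x^\alpha\partial_v^\beta$ have order at most $N$. With absolute constants,

$$
\begin{gathered}
\|F[a]\|_{X^N}+\|\Gamma(a,a)\|_{X^N_-}\lesssim\min(\Lambda,\|a\|_{H^N})\,\|W\|_{H^N},\\
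\|\Gamma(f,f)-\Gamma(a,a)\|_{X^N_-}+\|\nu^{-1}F[g]\|_{H^{N-1}}\lesssim XG_N,\\
|(\partial F[g],\partial g)_{L^2_{x,v}}|\lesssim XG_N^2 .
\end{gathered}\tag{5.4}
$$

The first line is Moser's product inequality. The other two follow from Leibniz's rule, (2.3), $|v|\lesssim\nu$ and $H^2\subset L^\infty$. In the last line, the term with $N+1$ derivatives vanishes by integration by parts.

Let $N=5,6$. Integrate (3.1) against $\sum_{|\alpha|\le N}\xi^{2\alpha}\,d\xi$, and use

$$\varepsilon^2\langle s\rangle^2\le1+\varepsilon^2s^2\le\langle s\rangle^2.$$

By the second inequality, the dissipation controls all of $\mathcal D_N$ except the $v$-derivatives of $g$. By the first, $\varepsilon F[g]$ enters the last term of (3.1) only through $\|\nu^{-1}F[g]\|_{H^{N-1}}$. So the right side is at most a constant times

$$\Lambda\|a\|_2^2+\Lambda\|W\|_{H^N}\mathcal D_N^{1/2}+\Lambda^2\|W\|_{H^N}^2+(\varepsilon^{-1}X+X^2)G_N^2 .$$

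For the $v$-derivatives we use

$$\partial_tg+\varepsilon^{-1}v\cdot\nabla_xg-\varepsilon^{-2}Lg=\varepsilon^{-1}\big(P_0(v\cdot\nabla g)-P_1(v\cdot\nabla a)+\Gamma(f,f)\big)+P_1F[a]+F[g].\tag{5.5}$$

Summing over $\beta\ne0$, (2.2) and (5.4) give

$$
\begin{aligned}
\frac d{dt}\sum\|\partial g\|_2^2+\varepsilon^{-2}\sum\|\nu^{1/2}\partial g\|_2^2\lesssim{}&\varepsilon^{-2}\|g\|_{H^N}^2+\varepsilon^{-1}(1+X)G_N^2\\
&+\varepsilon^{-1}G_N\big(\|\nabla a\|_{H^{N-1}}+\Lambda\|W\|_{H^N}\big).
\end{aligned}
$$

Add a small multiple of this to the previous inequality, and use $\varepsilon(1+X)\le c_1$. We obtain $\mathcal E_N\simeq\|U\|_{X^N}^2$ with

$$\mathcal E_N'+c\mathcal D_N\lesssim\Lambda^2\mathcal E_N+\Lambda\|a\|_2^2\lesssim\langle t\rangle^{-3/2}\mathcal E_N+\langle t\rangle^{-2}.$$

For $N=6$, Gronwall's lemma gives the first part of (5.2). For $N=5$, multiply by $1+t$ and use $\mathcal E_5\lesssim\mathcal D_6+\|W\|_2^2\lesssim\mathcal D_6+\langle t\rangle^{-3/4}$. This gives

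$$(1+t)\mathcal E_5+\int_0^t(1+\tau)\mathcal D_5\,d\tau\lesssim\langle t\rangle^{1/4},$$

and hence the second part.

Finally, estimate (5.5) with $N=2$, now including $\beta=0$, where (2.1) applies. This yields $\mathcal G\simeq\|g\|_{X^2}^2$ and an absolute $c'>0$ with

$$\mathcal G'+c'\varepsilon^{-2}G_2^2\lesssim\|a\|_{H^3}^2\lesssim\langle t\rangle^{-5/4}.$$

For $c_0\ll c'$, integration gives (5.3). ∎

### 5.2 Reduction to a fluid equation

Put

$$\beta_0(t)=\int_{s\le1}se^{-cs^4t}|\hat B_0|\,d\xi\lesssim\langle t\rangle^{-1}.$$

**Proposition 10.** *We have $U=\mathsf T(t)W_0+\mathsf T*\mathcal N(W)+g^L+R_1$, where*

$$\|\hat R_1\|_1\lesssim\varepsilon\big(\langle t\rangle^{-9/8}+\beta_0(t)\big),\qquad\|R_1\|_2\lesssim\varepsilon\langle t\rangle^{-5/8}.\tag{5.6}$$

*Moreover,*

$$\mathfrak n(t,U)\le M_1+C\big(\varepsilon+\langle t\rangle^{-1/10}\big).\tag{5.7}$$

*Proof.* Put $u=|\hat U|$, $w=|\hat f|_\nu+|\nabla_v\hat f|_\nu$ and $w_1=|\hat f|+|\nabla_v\hat f|$. By (2.3), $\sigma\lesssim u\star w$ and $\sigma_1\lesssim u\star w_1$. By (5.1) and (5.3),

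$$\|u\|_1\lesssim\langle t\rangle^{-3/4},\quad\|u\|_{3/2}\lesssim\langle t\rangle^{-1/2},\quad\|u\|_2\lesssim\langle t\rangle^{-3/8},\quad\|w_1\|_2+\mathcal M\|w\|_2\lesssim\langle t\rangle^{-5/8}.$$

We use two properties of $\mathcal M$. For $r\ge2$, Minkowski's inequality gives $\|\mathcal M\sigma\|_r\le\mathcal M\|\sigma\|_r$. For $\alpha\ge0$, splitting the integral at $t/2$ gives

$$\mathcal M(\langle\cdot\rangle^{-\alpha}\phi)(t)\lesssim\langle t\rangle^{-\alpha}\mathcal M\phi(t)+e^{-c_0t/4}\mathcal M\phi(t/2).$$

**Low frequencies.** Young's inequality gives

$$\|\Sigma\|_\infty\lesssim\langle t\rangle^{-1},\qquad\|\Sigma\|_6\lesssim\langle t\rangle^{-9/8}.\tag{5.8}$$

On $\{s\le1\}$, the norms $\|k\|_1$, $\|k\|_{6/5}$, $\|k\|_2$, $\|s^3k\|_2$ decay with exponents $5/4$, $9/8$, $3/4$, $13/8$. By Hölder's inequality, on this set,

$$
\begin{gathered}
\|\Phi+\Sigma\|_1\lesssim\langle t\rangle^{-9/8}+\beta_0(t),\\
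\|\Phi+\Sigma\|_2\lesssim\langle t\rangle^{-5/8},\qquad\|s^3(\Phi+\Sigma)\|_2\lesssim\langle t\rangle^{-1}.
\end{gathered}\tag{5.9}
$$

**High frequencies.** Use $\|s^l(u\star w)\|_2\lesssim\|u\|_1\|s^lw\|_2+\|s^lu\|_2\|w\|_1$ and $\|w\|_1\lesssim\|s\langle s\rangle^2w\|_2$. These give

$$\|s^3\sigma\|_2\lesssim\langle t\rangle^{-3/4}\big(\|\nabla a\|_{H^2}+G_5\big),\qquad\|s^5\sigma\|_2\lesssim\mathcal D_6^{1/2}.$$

By (5.2), $\mathcal MG_5\lesssim\langle t\rangle^{-3/8}$. Hence $\|s^3\mathcal M\sigma\|_2\lesssim\langle t\rangle^{-9/8}$.

For $s\ge1$ and $l\le3$ we have $e^{-ct/s^2}\lesssim(s^2/\langle t\rangle)^{5-l}$. Splitting the integral in $\Theta$ at $t/2$ and using (5.2),

$$
\begin{aligned}
\|s^l\Theta\|_{L^2(s\ge1)}^2&\lesssim\langle t\rangle^{l-5}\Big(1+\int_0^{t/2}\mathcal D_6\Big)+\langle t\rangle^{-3/2}\int_{t/2}^t\mathcal D_5\\
&\lesssim\langle t\rangle^{l-5}+\langle t\rangle^{-9/4}.
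\end{aligned}\tag{5.10}
$$

Take $l=11/4$ and apply Cauchy–Schwarz. This shows that $s\Theta+\mathcal M\sigma$ is $O(\langle t\rangle^{-9/8})$ in $L^1\cap L^2(s\ge1)$. By Proposition 6 and (5.9), $U-V-g^L$ obeys the bounds (5.6).

**Replacing the source.** Let $\zeta=|\nu^{-1}(h-\widehat{\Gamma(a,a)})|$. By (2.6), the Fourier transform of $V-\mathsf T(t)W_0-\mathsf T*\mathcal N(W)$ is bounded by $\sum_j(\sqrt{b_j}e^{-b_jt})*\zeta$. This is $\lesssim k*\zeta$ for $s\le1$, and $\lesssim(t^{-1/2}e^{-ct})*\zeta$ for $s\ge1$.

By (2.3), $\zeta\lesssim u\star(|\hat g|+\varepsilon w_1)$. We also have $\|\hat g\|_1\lesssim\|g\|_{X^2}$ and $\|w_1\|_1\lesssim\|f\|_{X^3}\lesssim\langle t\rangle^{-3/8}$. Lemma 9 therefore gives

$$\|\zeta\|_1+\|\zeta\|_6\lesssim e_\varepsilon+\varepsilon\langle t\rangle^{-9/8},\qquad\|\zeta\|_\infty\lesssim e_\varepsilon+\varepsilon\langle t\rangle^{-1}.$$

For $s\le1$ argue as in (5.9). For $s\ge1$ use $(t^{-1/2}e^{-ct})*e_\varepsilon\lesssim\varepsilon e^{-ct/2}$. This proves (5.6).

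**Proof of (5.7).** By $|\hat U|\lesssim\Theta$ and (5.10) with $l=3$, the frequencies $s\ge1$ contribute $O(\langle t\rangle^{-1/4})$ to $\mathfrak n$. For $s\le1$, the term $\mathsf T(t)W_0+g^L$ contributes at most $M_1$, and $U-V-g^L$ contributes $O(\varepsilon)$ by (5.9).

The remaining Duhamel term in $V$ is bounded by $(e^{-cs^2t}+se^{-cs^4t})*\Sigma$, and its $f$-component by $k*\Sigma$. By (4.1) and (5.8), it contributes $O(\langle t\rangle^{-1/8}\log(2+t))$. ∎

## 6. Proof of Theorem 1

### 6.1 The error estimate

Define

$$R_2=\mathsf T^{\rm os}*\mathcal N(W),\qquad R_3=-\varepsilon\,\mathsf T^{\rm sl}*\partial_tJ,$$

$$S=\mathsf T^{\rm sl}(t)W_0+\int_0^t\mathcal K(t-\tau)\star\mathcal B(W,W)\,d\tau,\qquad R_4=S-U_* .$$

By Proposition 10 and (2.8),

$$R:=U-U_*-Z-g^L=R_1+R_2+R_3+R_4 .$$

**The term $R_2$.** By (5.1) and (5.2),

$$\|\mathcal N(W)\|_{W^{3,1}\cap H^2}\lesssim\|a\|_{H^3}\|W\|_{H^4}\lesssim\langle t\rangle^{-1}.$$

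Lemma 7(b) gives $\|R_2\|_\infty\lesssim\langle t/\varepsilon\rangle^{-3/2}*\langle t\rangle^{-1}\lesssim\varepsilon\langle t\rangle^{-1}$.

Also $\|\mathsf T^{\rm os}(t)\phi\|_2\lesssim\langle t\rangle^{-3/4}\|\phi\|_{L^1\cap L^2}$. Interpolating under the time integral,

$$\|R_2\|_3\lesssim\big(\varepsilon^{1/2}t^{-1/2}\langle t\rangle^{-1/2}\big)*\langle t\rangle^{-1}\lesssim\varepsilon^{1/2}\langle t\rangle^{-1}\log(2+t).$$

**The term $R_3$.** Integration by parts gives

$$R_3=\varepsilon\mathsf T^{\rm sl}(t)J(0)-\varepsilon\mathsf T^{\rm sl}(0)J(t)-\varepsilon(\partial_t\mathsf T^{\rm sl})*J .$$

By (5.1),

$$\|\langle s\rangle\hat J\|_1\lesssim\langle t\rangle^{-3/2},\qquad\|\langle s\rangle\hat J\|_2\lesssim\langle t\rangle^{-9/8},\qquad\|\hat J\|_\infty\lesssim\langle t\rangle^{-3/4}.$$

On $(m,q)$-components, the symbol of $\partial_t\mathsf T^{\rm sl}$ is $O(st^{-1/2}e^{-ct})$ for $s\ge1$, and $O(s^2e^{-cs^2t}+s^5e^{-cs^4t})$ for $s\le1$. The latter function is $O(\langle t\rangle^{-1})$ in $L^\infty_\xi$ and $O(\langle t\rangle^{-2})$ in $L^1_\xi$. Splitting the time integral at $t/2$, we get

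$$\|R_3-\varepsilon\mathsf T^{\rm sl}(t)J(0)\|_\infty\lesssim\varepsilon\langle t\rangle^{-9/8},\tag{6.1}$$

and the same difference is $O(\varepsilon\langle t\rangle^{-1})$ in $L^2$. Since $|\Pi_{\rm mag}\hat J|\lesssim s|\hat J|$, (4.1) now gives $\|R_3\|_\infty\lesssim\varepsilon\langle t\rangle^{-1}$ and $\|R_3\|_2\lesssim\varepsilon\langle t\rangle^{-5/8}$.

**The term $R_4$.** Let $\rho$ be the macroscopic part of $R_1+R_2+R_3$, so that $W=S+Z+\rho$. The bounds above give

$$\|\rho\|_\infty\lesssim\varepsilon\langle t\rangle^{-1},\qquad\int_0^{t_1}\|\rho\|_3^2\,dt\lesssim\varepsilon .\tag{6.2}$$

By interpolation, $\|W\|_3^2+\|U_*\|_3^2\lesssim\langle t\rangle^{-1}$. So Lemma 7(a) gives

$$\|S\|_{3/2}+\|U_*\|_{3/2}\lesssim\langle t\rangle^{-1/4}.\tag{6.3}$$

Now $R_4=\int_0^t\mathcal K(t-\tau)\star\mathcal Q(\tau)\,d\tau$, where $\mathcal Q=\mathcal B(W,W)-\mathcal B(U_*,U_*)$ has the two forms

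$$
\begin{aligned}
\mathcal Q&=\mathcal B(R_4,S+U_*)+2\mathcal B(Z+\rho,S)+\mathcal B(Z+\rho,Z+\rho)\\
&=\mathcal B(R_4+\rho+Z,\,W+U_*).
\end{aligned}
$$

Put $y(t)=\langle t\rangle\|R_4(t)\|_\infty$, which is bounded on $[0,t_1]$.

For $t\ge2$ and $\tau\le t/2$, use the first form together with $\|\mathcal K(t-\tau)\|_3\lesssim t^{-1}$. By (6.2), (6.3) and Lemma 7(c,d), this part of $\|R_4\|_\infty$ is at most a constant times

$$\frac1t\int_0^{t/2}\Big(\langle\tau\rangle^{-1/4}\big(\|R_4\|_\infty+\|Z+\rho\|_\infty\big)+\|\rho\|_3^2\Big)d\tau+\frac\varepsilon t\lesssim\frac1t\Big(\varepsilon+\int_0^t\langle\tau\rangle^{-5/4}y\,d\tau\Big).$$

On the rest of $[0,t]$, which is all of it if $t<2$, we have $\langle\tau\rangle\simeq\langle t\rangle$ and $\|W+U_*\|_{B^1_{\infty,1}}\lesssim\langle t\rangle^{-3/4}$. Use the second form. For $R_4+\rho$ apply $\|\mathcal K(t-\tau)\|_1\lesssim(t-\tau)^{-1/2}$. For $Z$ apply the Besov bound in Lemma 7(a), followed by Lemma 7(c). Altogether,

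$$y(t)\lesssim\varepsilon+\int_0^t\Big(\langle\tau\rangle^{-5/4}+\langle t\rangle^{-3/4}(t-\tau)^{-1/2}\Big)y(\tau)\,d\tau .$$

By Hölder's inequality, the singular term is $\lesssim\langle t\rangle^{-7/12}(\int_0^ty^3)^{1/3}$. Hence

$$y(t)^3\lesssim\varepsilon^3+\int_0^t\langle\tau\rangle^{-5/4}y^3\,d\tau.$$

Gronwall's lemma gives $y\lesssim\varepsilon$. This proves (1.4) on $[0,t_1]$ under (5.1).

### 6.2 Closing the bootstrap

By (5.7), there is $t_0=t_0(M_0)$ such that $\mathfrak n(t,U)\le M_1+1$ for $t_0\le t\le t_1$ and small $\varepsilon$. For $t\le\min(t_0,t_1)$, write

$$R=R_1+\mathsf T*\big(\mathcal N(W)-\mathcal N(U_*)\big)+\mathsf T^{\rm os}*\mathcal N(U_*).$$

By (2.6), $\mathsf T(t)\operatorname{div}$ has norm $O(t^{-1/2})$ on $L^2$ when acting on $(m,q)$-fluxes. So the $L^2$ norm of the second term is at most

$$C\int_0^t\big(1+(t-\tau)^{-1/2}\big)\|W-U_*\|_\infty\,d\tau .$$

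The function $\|W-U_*\|_\infty$ is bounded. Its integral over this interval is $O(\varepsilon)$, by §6.1 and Lemma 7(c). Splitting at $t-\tau=\varepsilon$ shows that the second term is $O(\varepsilon^{1/2})$.

In the third term, integrate by parts in time. We have $|i\omega_j/\varepsilon-b_j|\ge1/\varepsilon$ for the oscillating modes. By (H) and (1.2), $\partial_tU_*$ is bounded in $H^2$, so $\mathcal N(U_*)$ and $\partial_t\mathcal N(U_*)$ are bounded in $L^2$. The third term is therefore $O(\varepsilon)$.

Thus $\|R\|_2\lesssim\varepsilon^{1/2}$. Since $\|R\|_{H^4}\lesssim1$, interpolation gives $\mathfrak n(t,R)\lesssim\|R\|_{H^3}\lesssim\varepsilon^{1/8}$ for these $t$. With (4.5) and (5.2), we conclude that for $\varepsilon\le\varepsilon_0(M_0)$,

$$\mathfrak n(t,U)\le M/2,\qquad\varepsilon(1+\|U\|_{X^6})\le c_1/2\qquad\text{on }[0,t_1].$$

These inequalities hold at $t=0$ and strictly improve (5.1). Lemma 4 and a continuity argument extend the solution, with all the estimates, to $[0,t_*)$. This proves Theorem 1. ∎

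Corollary 2 follows from (1.4), Lemma 7(b) and $\|g^L\|_\infty\lesssim e^{-ct/\varepsilon^2}$.

## 7. Proof of Theorem 3

**(a)** We show that all terms of $U-U_*=Z+g^L+R_1+\dots+R_4$ other than $R_3$ are $o(1/t)$ in $L^\infty$.

- By (4.1), $\|\hat Z\|_1\lesssim\langle t\rangle^{-3/2}$. The term $g^L$ decays exponentially.
- The function $\hat B_0$ is continuous and $\xi\cdot\hat B_0=0$, so $\hat B_0(0)=0$. Thus $\beta_0(t)=o(1/t)$, which handles $R_1$.
- We have $\|\widehat{\mathcal N(W)}\|_{L^6(s\le1)}+\|\widehat{\mathcal N(W)}\|_1\lesssim\langle t\rangle^{-9/8}$. The symbol of $\mathsf T^{\rm os}(t)$ is $O(\langle t\rangle^{-5/4})$ in $L^{6/5}(s\le1)$ and $O(e^{-ct})$ for $s\ge1$. Hence $\|R_2\|_\infty\lesssim\langle t\rangle^{-9/8}$.
- By (1.4) and the first point, $\|W-U_*\|_\infty\lesssim\langle t\rangle^{-1}$. Interpolation gives $\|W-U_*\|_4\lesssim\langle t\rangle^{-11/16}$. Hence $\|\mathcal Q\|_{4/3}\lesssim\langle t\rangle^{-17/16}$ and $\|\mathcal Q\|_\infty\lesssim\langle t\rangle^{-7/4}$. Using $\|\mathcal K\|_4$ for $\tau\le t/2$ and $\|\mathcal K\|_1$ for $\tau\ge t/2$, we get $\|R_4\|_\infty\lesssim\langle t\rangle^{-17/16}$.

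By (6.1), only $\varepsilon\mathsf T^{\rm sl}(t)J(0)$ remains. Its components other than $B$ are $O(t^{-5/4})$. The $B$-component has Fourier transform

$$\varepsilon\,e^{-\kappa_0ts^4/(1+s^2)}\,\frac{i\xi\times\widehat{E_0\times B_0}}{1+s^2}.$$

Substitute $\xi=t^{-1/4}\eta$ and use $E_0\times B_0\in L^1$. By dominated convergence, this component equals $\varepsilon\nabla\Psi_t\times\mathcal P+o(1/t)$ in $L^\infty$. Since $\Psi_t$ is radial and self-similar, $\|\nabla\Psi_t\times\mathcal P\|_\infty=t^{-1}|\mathcal P|\,\|\nabla\Psi_1\|_\infty$.

For an example, take a divergence-free Schwartz field $B_0$ such that the first component $\phi$ of $m_0=\nabla\times B_0$ is nonzero. Put $E_0=\nabla\phi$, $n_0=\Delta\phi$, $\gamma q_0=\phi-\Delta\phi$ and $g_0=0$. These data are well prepared, and $\mathcal P=-\int\phi\,m_0$ has first component $-\|\phi\|_2^2\ne0$. Small multiples satisfy (H) with $t_*=\infty$ by Lemma 8.

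**(b)** Put $4\eta=\|Z(1)\|_2$. This number is positive and independent of $\varepsilon$, and $\|Z(t)\|_2\ge4\eta$ for $t\le1$. Choose $\phi$ with $\hat\phi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ and $\|W_0-\phi\|_2\le\eta$. Plancherel's theorem gives

$$\big\||x|\,\mathsf T^{\rm os}(t)\phi\big\|_2\le C_\phi\langle t/\varepsilon\rangle .$$

So $Z(t)$ has $L^2$ norm at least $2\eta$ on the ball of radius $C_\phi\langle t/\varepsilon\rangle/\eta$. It follows that $\|Z(t)\|_\infty\ge c\langle t/\varepsilon\rangle^{-3/2}$. Since $Z$ and $g^L$ are orthogonal at each $x$, (1.4) gives the claim.

**(c)** We construct a focusing electromagnetic wave. Fix a nonzero $\varphi\in C_c^\infty((1,2))$ with $\varphi\ge0$. Put

$$\lambda=\theta^{3/14},\qquad\ell=\theta\lambda^{-2},\qquad\hat\psi(\xi)=\lambda^{-15/2}e^{-i\theta\langle s\rangle}\varphi(s/\lambda).$$

Then $\|\psi\|_{H^6}\lesssim1$. Since $\psi$ is radial, $|x|\psi(x)$ is a constant multiple of $H(|x|)-H(-|x|)$, where

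$$H(r)=\lambda^{-15/2}\int e^{is(r-\theta)}\,e^{-i\theta(\langle s\rangle-s)}s\,\varphi(s/\lambda)\,ds .$$

Each $s$-derivative of the factor multiplying $e^{is(r-\theta)}$ costs $O(\ell)$. By Plancherel's theorem, $\|\langle(r-\theta)/\ell\rangle^2H\|_{L^2(\mathbb R)}\lesssim\lambda^{-6}$. Hence

$$\|\psi\|_1\lesssim\int_{\mathbb R}|r|\,|H(r)|\,dr\lesssim\theta\ell^{1/2}\lambda^{-6}=1 .$$

Let $\mathbf e\in\mathbb C^{11}$ be the unit vector of the component $E_1$. Take $g_0=0$ and $W_0=c'\delta\operatorname{Re}(\Pi_{\rm T+}\mathbf e\,\psi)$, with $\Pi_{\rm T+}$ acting as a Fourier multiplier. By (4.3), $\|W_0\|_{H^6\cap L^1}\le\delta$ for a small absolute $c'$.

Complex conjugation exchanges the modes T$\pm$ and commutes with $\mathsf T(t)$. Thus $U_*=0$, and Theorem 1 applies. At $x=0$ and $t=\varepsilon\theta\le1$, the $E_1$-component of $Z$ is a positive absolute constant times

$$\delta\lambda^{-15/2}\int e^{-b_{\rm T+}t}\Big(1-\frac{\xi_1^2}{s^2}\Big)\varphi(s/\lambda)\,d\xi\simeq\delta\lambda^{-9/2}=\delta\,\theta^{-27/28}.$$

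Letting $\varepsilon\to0$ in (1.4) completes the proof. ∎
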